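\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\cS}{\mathcal{S}}

\title{A Short Proof of the Newman--Nikolov Bound on the Discrepancy of
Three Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck conjectured that the intervals of any three permutations form a set
system of bounded discrepancy. Newman and Nikolov refuted this with three
permutations of $n=3^k$ elements whose prefixes have discrepancy at least
$\lceil k/3+1\rceil$. We give a short proof of the same bound. It descends
the ternary tree of the construction by a single greedy rule, and two
inequalities show that an integer potential rises at every step. A separate
argument shows that the bound is exact for every $k$.
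\end{abstract}

\section{Introduction}

Suppose that $n$ elements are listed in three different orders. Can they be
colored $+1$ and $-1$ so that, on every interval of every list, the sum of
the colors is bounded by an absolute constant? Beck conjectured that they
can. Newman and Nikolov~\cite{NN} showed otherwise: for $n=3^k$ they
constructed three permutations such that, under any coloring, some prefix has
a sum of absolute value at least $\lceil k/3+1\rceil$.

We reprove their theorem, for the same permutations and with the same bound.
The proof has one lemma, and that lemma needs no case analysis.

\subsection{Background}

Two permutations always have bounded discrepancy~\cite{Spe}, and
Bohus~\cite{Boh} proved an upper bound of $O(\log n)$ for any fixed number of
permutations. The counterexample of~\cite{NN}, which also appears in joint
work with Neiman~\cite{NNN}, thus has the largest possible order of growth.

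The proof in~\cite{NN} is an induction on four quantities, the largest and
smallest sums of three prefixes and of three suffixes. Complementation turns
bounds for suffixes into the further bounds for prefixes that the induction
requires. The inductive step has four cases, according to the signs and the
cyclic arrangement of three block sums.

The simplest earlier proof of an $\Omega(\log n)$ bound that we know is due
to Franks~\cite{Fra}. He passes to six permutations, records a descent
through the tree of blocks in a matrix, bounds a seminorm of that matrix, and
then returns to three permutations. This removes the case analysis, but it
gives a constant smaller than $1/3$ and so does not recover the theorem
of~\cite{NN}.

Our proof borrows from both. From~\cite{NN} come the idea of adding one
prefix from each permutation, the use of odd block sums, and the
count~\eqref{eq:count} below. The term $\min(s,2s)$ in our potential is also
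implicit there: it is what results from writing their main lemma and its
corollary as one formula. Choosing a path from the root downward is Franks's
point of view. What is new is that one choice of child, made without regard
to signs, always raises this potential. Consequently we need no suffixes,
extra permutations or norms, and we lose nothing in the bound. The existence
of a suitable child, inequality~\eqref{eq:rotation}, is the three-term case
of the classical cycle lemma (see~\cite{DM,Spi}); we prove it directly.

\subsection{Basic Definitions and Notation}

A \emph{coloring} of $[n]=\{1,\dots,n\}$ is a map $\chi:[n]\to\{-1,+1\}$. The
\emph{value} of a set $S\subseteq[n]$ is $\chi(S)=\sum_{x\in S}\chi(x)$, and
the \emph{discrepancy} of a family $\cS$ of such sets is
\[
\disc(\cS)=\min_\chi\,\max_{S\in\cS}|\chi(S)|.
\]
We view a permutation as a list. A \emph{prefix} is the set of its first $j$
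entries, for some $0\le j\le n$. Throughout, $n=3^k$ with $k\ge1$.

\section{Recursive Construction}\label{sec:construction}

We recall the permutations of~\cite{NN}. The set $[n]$ is a \emph{block}.
Each block $B$ with more than one element splits into its lowest, middle and
highest thirds $B_1,B_2,B_3$. These are again blocks, called the
\emph{children} of $B$. The permutations $\pi_1,\pi_2,\pi_3$ keep every block
contiguous, and they list its children in the orders
\[
\pi_1:\ B_1B_2B_3,\qquad \pi_2:\ B_3B_1B_2,\qquad \pi_3:\ B_2B_3B_1.
\]
For $n=9$ the three lists are $123\,456\,789$, $978\,312\,645$ and
$564\,897\,231$. The property we need is the following.
\begin{itemize}
\item[(R)] If one permutation lists the children of a block as $XYZ$, then
the other two list them as $YZX$ and $ZXY$.
\end{itemize}

\section{Main Theorem}

Let $\cS_k$ be the family of nonempty prefixes of $\pi_1,\pi_2,\pi_3$. Every
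prefix is an interval, so the following theorem disproves Beck's conjecture.

\begin{theorem}[Newman and Nikolov]\label{thm:main}
$\disc(\cS_k)\ge\lceil k/3+1\rceil$.
\end{theorem}

\section{Proof of Main Theorem}\label{sec:proof}

Fix a coloring $\chi$. Every block has odd size, so its value is a nonzero
integer. Replacing $\chi$ by $-\chi$ if necessary, assume that
$\chi([n])\ge1$. We will find three prefixes whose values add up to at least
$k+3$.

For a block $B$, let $P_i(B)$ be the prefix of $\pi_i$ that ends just before
$B$, and put
\[
L(B)=\chi(P_1(B))+\chi(P_2(B))+\chi(P_3(B)).
\]
We may extend none, one, two or all of these prefixes to include $B$. Hence
each term of the arithmetic progression
\begin{equation}\label{eq:ap}
L(B),\quad L(B)+\chi(B),\quad L(B)+2\chi(B),\quad L(B)+3\chi(B)
\end{equation}
is the total value of three prefixes. The \emph{potential} of $B$ is the
second smallest of these four integers:
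\[
\Phi(B)=L(B)+\min\bigl(\chi(B),\,2\chi(B)\bigr).
\]

\begin{lemma}\label{lem:step}
Every block $B$ with more than one element has a child $Y$ with
$\Phi(Y)>\Phi(B)$.
\end{lemma}

The theorem follows at once. Start from $\Phi([n])=\chi([n])\ge1$ and apply
the lemma $k$ times. Potentials are integers, so we reach a one-element block
$B$ with $\Phi(B)\ge k+1$. For this block, \eqref{eq:ap} consists of four
consecutive integers, the largest of which is $\Phi(B)+2\ge k+3$. One of the
three corresponding prefixes has value at least $\lceil(k+3)/3\rceil$. In
particular it is nonempty, so it belongs to $\cS_k$. \qed

\subsection{Proof of Lemma~\ref{lem:step}}

Among the three orders in which the children of $B$ are listed, let $XYZ$ be
one that maximizes the value of the first child minus the value of the last.
Let $a,b,c$ be the values of $X,Y,Z$, and let $s=a+b+c=\chi(B)$. By (R) and
maximality, $a-c\ge b-a$ and $a-c\ge c-b$. These inequalities rearrange to
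\begin{equation}\label{eq:rotation}
a\ \ge\ s/3\ \ge\ c.
\end{equation}
Within $B$, the child $Y$ is preceded by $X$ in the order $XYZ$, by nothing
in $YZX$, and by $Z$ and $X$ in $ZXY$. Thus
\begin{equation}\label{eq:count}
L(Y)=L(B)+2a+c,
\end{equation}
and $\Phi(Y)$ is the smaller of the two numbers
\begin{alignat*}{2}
L(Y)+b  &= L(B)+s+a  &&\ \ge\ L(B)+\tfrac43s,\\
L(Y)+2b &= L(B)+2s-c &&\ \ge\ L(B)+\tfrac53s.
\end{alignat*}
Since $s\ne0$, both $\frac43s$ and $\frac53s$ lie strictly between $s$ and
$2s$. Therefore $\Phi(Y)>L(B)+\min(s,2s)=\Phi(B)$. \qed

\section{Discussion}

The proof of Theorem~\ref{thm:main} is now complete. We close with two
remarks on which it does not depend.

First, the proof uses only (R), so the three rotations may be assigned to the
three permutations arbitrarily, and differently in every block. This includes
the variants proposed by Neiman at the end of~\cite{NN}, in which a direction
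of rotation is chosen at each level.

Second, no analysis of the permutations of Section~\ref{sec:construction} can
give a better bound for $\cS_k$. We have not seen this fact stated elsewhere.

\begin{proposition}
$\disc(\cS_k)=\lceil k/3+1\rceil$ for every $k\ge1$.
\end{proposition}

\begin{proof}
We build a coloring by prescribing a value $\pm1$ for every block, one level
at a time, starting with $\chi([n])=1$. Given a block $B$ of value $\sigma$,
we choose an index $u$ by a rule given below. We name the children so that
$\pi_u$ lists them as $XYZ$, and we give them the values $+1,\sigma,-1$,
respectively. These add up to $\sigma$, as they must.

Let $h_i(B)$ be the smaller of $\chi(P_i(B))$ and $\chi(P_i(B)\cup B)$. The
vector $h(B)\in\mathbb Z^3$ is known once the level of $B$ has received its
values, and $h([n])=(0,0,0)$. The table shows the prefix values of $\pi_i$,
minus $h_i(B)$, at the four boundaries of the children of $B$. Indices are
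taken modulo $3$.
\[
\begin{array}{c|ccc}
 & i=u\ \ (XYZ) & i=u+1\ \ (ZXY) & i=u-1\ \ (YZX)\\ \hline
\sigma=+1 & 0,1,2,1 & 0,-1,0,1 & 0,1,0,1\\
\sigma=-1 & 1,2,1,0 & 1,0,1,0 & 1,0,-1,0
\end{array}
\]
Write $h=h(B)$, and let $e_1,e_2,e_3$ be the unit vectors. Taking minima of
adjacent entries shows that the two children of value $\sigma$ have the
vectors $h+e_u$ and $h-e_{u+\sigma}$, while the child of value $-\sigma$ has
the vector $h+e_u-e_{u+\sigma}$. In particular, the sum of the coordinates
changes by at most $1$ per level.

Call a vector \emph{balanced} if any two of its coordinates differ by at
most~$1$. If $h$ is balanced and not constant, choose $u$ with
$h_u<h_{u+\sigma}$; such a $u$ exists because the indices form a cycle. All
three children then have balanced vectors. If $h=(m,m,m)$, choose any $u$.
Then only the child of value $-\sigma$ has an unbalanced vector. For that
child choose the index $u+\sigma$, so that its own children have the balanced
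vectors $h+e_u$, $h-e_{u+\sigma}$ and $h$. These rules cover every block that
arises.

Now let $B$ be a one-element block. Either $h(B)$ is balanced and its
coordinate sum lies in $[-k,k]$, or the parent of $B$ has a vector $(m,m,m)$
with $3|m|\le k-1$. In both cases $|h_i(B)|\le(k+2)/3$ for all $i$, so
$|h_i(B)|\le\lceil k/3\rceil$. Every member of $\cS_k$ has the form
$P_i(B)\cup B$ for such a block $B$, and so has value $h_i(B)$ or $h_i(B)+1$.
Hence $\disc(\cS_k)\le\lceil k/3\rceil+1$, which matches
Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{NNN12}

\bibitem[Boh90]{Boh}
G.~Bohus.
On the discrepancy of 3 permutations.
\emph{Random Structures \& Algorithms}, 1(2):215--220, 1990.

\bibitem[DM47]{DM}
A.~Dvoretzky and T.~Motzkin.
A problem of arrangements.
\emph{Duke Mathematical Journal}, 14:305--313, 1947.

\bibitem[Fra18]{Fra}
C.~Franks.
A simplified disproof of Beck's three permutations conjecture and an
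application to root-mean-squared discrepancy.
arXiv:1811.01102, 2018.

\bibitem[NN11]{NN}
A.~Newman and A.~Nikolov.
A counterexample to Beck's conjecture on the discrepancy of three
permutations.
arXiv:1104.2922, 2011.

\bibitem[NNN12]{NNN}
A.~Newman, O.~Neiman, and A.~Nikolov.
Beck's three permutations conjecture: A counterexample and some consequences.
In \emph{FOCS}, 2012.

\bibitem[Spe87]{Spe}
J.~Spencer.
\emph{Ten Lectures on the Probabilistic Method}.
SIAM, 1987.

\bibitem[Spi56]{Spi}
F.~Spitzer.
A combinatorial lemma and its application to probability theory.
\emph{Transactions of the American Mathematical Society}, 82:323--339, 1956.

\end{thebibliography}

\end{document}
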